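# MASTER SYMMETRIES AND MULTIPLE HAMILTONIAN STRUCTURE OF THE TODA LATTICES OF ALL SIMPLE LIE ALGEBRAS

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

*We determine all polynomial tensor invariants and master symmetries of the non-periodic Toda lattice of an arbitrary simple Lie algebra, the exceptional types included. They correspond to Weyl-equivariant polynomial maps on the Cartan subalgebra which satisfy a divisibility condition for each root. It follows that every such lattice has infinitely many Hamiltonian formulations, and polynomial master symmetries, given by a closed formula, whose degrees are the exponents. The indecomposable invariant bivectors also have the exponents as their degrees, as Flaschka predicted for Poisson brackets. They can all be chosen Poisson and compatible with the linear bracket precisely in types $A_1$, $B_l$, $C_l$ and $D_4$.*

**Mathematics Subject Classification:** 37J35, 70H06, 17B80, 20F55.

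**Key words:** Toda lattice, master symmetries, tensor invariants, Poisson brackets, exceptional Lie algebras, exponents.

**CONTENTS**

1. Introduction
2. Background
3. Action–angle variables
4. The restriction theorem
5. Master symmetries
6. Multi-Hamiltonian structure
7. Poisson brackets and exponents
8. Conclusion

## 1. INTRODUCTION

This paper concerns the Hamiltonian systems
$$H=\tfrac12(p,p)+\sum_{i=1}^l e^{(\alpha_i,q)},\tag{1}$$
where $q,p$ lie in a Cartan subalgebra $\mathfrak h$ of a simple Lie algebra $\mathfrak g$ and the $\alpha_i$ are the simple roots. They were introduced by Bogoyavlensky [1] and solved by Kostant [2]. In the Flaschka variables $a_i=\frac12e^{(\alpha_i,q)/2}$, $b=-\frac12p$, the equations of motion are quadratic and the canonical bracket $\pi_1$ is linear.

Master symmetries and higher brackets were found one series at a time: for type $A$ in [3]–[6], for types $B$ and $C$ in [7], [8], and for type $D$ in [9]. The outcome, due to Damianou [10], [11], is that the lattices of types $B$, $C$, $D$ satisfy
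$$\pi_1\nabla H_2=\pi_{-1}\nabla H_4=\pi_{-3}\nabla H_6=\cdots,\tag{2}$$
where the $H_{2k}$ are normalized traces of powers of the Lax matrix and the $\pi_{-k}$ are compatible rational brackets.

The following questions are left open in [11].

- What happens for the exceptional algebras?
- Are the degrees of the independent Poisson tensors the exponents of $\mathfrak g$ (Flaschka's conjecture)? In particular, does $G_2$ have a bracket of degree 5?
- What should independence of Poisson tensors mean?
- Do the known symmetries exhaust all symmetries?

The closest later work known to us is by Tsiganov [12], who found by computer algebra the invariant bivectors of the $G_2$ lattice that are at most quadratic in the momenta.

We treat all types, all degrees and all kinds of tensors at once. Theorem 1 identifies the polynomial tensor invariants of (1), and their master-symmetry analogues, with an explicit space of covariants of the Weyl group $W$. Its consequences are as follows.

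- Every polynomial $W$-invariant vector field on $\mathfrak h$ lifts to a polynomial master symmetry. Together with the isospectral flows, these are all the polynomial master symmetries (Theorem 2).
- Formula (2) holds for every $\mathfrak g$ and every nontrivial representation, and all polynomial invariant closed 2-forms can be listed (Theorem 3).
- Modulo products there are exactly $l$ invariant bivectors, and their degrees are the exponents (Theorem 4).
- We decide when these bivectors can be chosen Poisson and compatible with $\pi_1$ (Theorem 5).

**Example.** For $E_8$ there are eight basic master symmetries $X_j$, homogeneous in the Flaschka variables, of degrees
$$1,\ 7,\ 11,\ 13,\ 17,\ 19,\ 23,\ 29.$$
The $X_j(H)$ are nonzero multiples of the eight basic integrals, and the ${\cal L}_{X_j}\pi_1$ are the eight indecomposable invariant bivectors.

One feature of the classical case does not carry over: for the exceptional algebras the new brackets in (2) are not compatible with $\pi_1$. Theorem 5 shows that this is forced by the Weyl group.

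Several earlier ideas are used. Smooth invariant symplectic forms near a Liouville torus were described in action–angle variables by Bogoyavlenskij [13]. Compatibility was related to separability by Brouzet [14] and Fernandes [15]. Our task is to decide which such local expressions are global and polynomial. For this we use Kostant's embedding of the phase space in the universal centralizer [2], [16]–[18]. The divisibility condition that results resembles the one in the restriction theorem of Khoroshkin, Nazarov and Vinberg [19]. Theorem 4 also relies on a theorem of Reiner and Shepler [20].

## 2. BACKGROUND

### 2.1 The system

Let $\mathfrak g=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n_+$ be complex and simple of rank $l$, and put $\mathfrak b_\pm=\mathfrak h\oplus\mathfrak n_\pm$. Let $G$ be the adjoint group, with subgroups $T$ and $N_\pm$. Fix an invariant form $(\,,)$ that is positive on $\mathfrak h_{\mathbb R}$, and identify $\mathfrak h^*$ with $\mathfrak h$. The indices $a,b,c,r$ refer to an orthonormal basis of $\mathfrak h_{\mathbb R}$.

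Choose simple root vectors $e_i,f_i$ in the split real form so that $(e_i,f_i)=1$ and the Cartan involution sends $e_i$ to $-f_i$. Put $e=\sum e_i$.

Let ${\cal I}=\mathbb C[\mathfrak h]^W=\mathbb C[I_1,\dots,I_l]$. Here $I_j$ is real and homogeneous of degree $m_j+1$, the exponents satisfy $m_1\le\dots\le m_l$, and $I_1(\lambda)=\frac12(\lambda,\lambda)$. We write $I=(I_1,\dots,I_l)$, and $\mathfrak m$ is the ideal of ${\cal I}$ generated by the $I_j$. Each $\Phi\in{\cal I}$ is also regarded as an invariant polynomial on $\mathfrak g$.

The complex phase space is $M=T\times\mathfrak h$, with points $(\exp q,p)$. The functions $u_i=e^{(\alpha_i,q)}$ identify $T$ with $(\mathbb C^*)^l$. The Lax element is
$$L=e+p+\sum u_if_i,$$
and $H=I_1(L)$. We write $\Phi$ also for the integral $\Phi(L)$. Finally,
$$\omega=\sum dp_a\wedge dq_a,\qquad \pi_1=\sum\partial_{q_a}\wedge\partial_{p_a},\qquad \chi=\pi_1\nabla H=(p,\partial_q)-\sum u_i(\alpha_i,\partial_p).$$

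### 2.2 Tensor invariants

Call a tensor field *admissible* if its components in the coordinates $(q,p)$ are finite sums of terms $f(p)e^{(\mu,q)}$, with $f$ a polynomial and $\mu\in\mathfrak h$ arbitrary. Call it *polynomial* if these components are polynomials in $p$ and $u_1,\dots,u_l$.

Every tensor with polynomial components in the Flaschka variables is admissible. Every polynomial multivector field has polynomial components in the Flaschka variables.

**Definition 1.** An admissible tensor $K$ is *invariant* if ${\cal L}_\chi K=0$. It is a *master invariant* if the tensors ${\cal L}_\chi^kK$, $k\ge0$, span a finite-dimensional space.

In particular, admissible symmetries and master symmetries, which satisfy $[[K,\chi],\chi]=0$, are master invariants.

### 2.3 Invariant theory

We use three published results.

**(F1)** (Chevalley [21], Solomon [22].) For a finite-dimensional $W$-module $E$, the ${\cal I}$-module $(\mathbb C[\mathfrak h]\otimes E)^W$ is free of rank $\dim E$. For $E=\mathfrak h$ a basis is $\{\nabla I_j\}$. For $E=\Lambda^2\mathfrak h$ a basis is $\{\nabla I_i\wedge\nabla I_j\}_{i<j}$.

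**(F2)** (Reiner and Shepler [20, Theorem 1.1], in exterior degree one.) The ${\cal I}$-module $(\mathbb C[\mathfrak h]\otimes\mathfrak h\otimes\mathfrak h)^W$ has a basis consisting of the ${\rm Hess}\,I_j$ and the $\nabla I_i\otimes\nabla I_j$, where $1\le i\le l-1$ and $1\le j\le l$.

**(F3)** (Kostant [2], [23], [24].) Let $S\subset e+\mathfrak n_-$ be the Kostant slice.

(a) The map $N_-\times S\to e+\mathfrak b_-$, $(n,s)\mapsto{\rm Ad}_ns$, is an isomorphism of varieties. All elements of $e+\mathfrak b_-$ are regular.

(b) The map $I:S\to\mathbb C^l$ is an isomorphism, and $S$ is transversal to the adjoint orbits.

(c) The centralizer in $G$ of a regular element $x$ is connected and abelian. Its Lie algebra has the basis $\nabla I_1(x),\dots,\nabla I_l(x)$.

## 3. ACTION–ANGLE VARIABLES

The embedding described in this section and its symplectic character are known [2], [17], [18]. We give the short proofs because the formulas are needed.

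### 3.1 The universal centralizer

Put
$$J=\{(g,s)\in G\times S:\ {\rm Ad}_gs=s\}.$$
By (F3b), $J$ is the preimage of $S$ under the submersion $(g,s)\mapsto{\rm Ad}_gs$. Hence $J$ is smooth of dimension $2l$. The fibres of $J\to S$ are connected and have dimension $l$.

Choose a representative $w\in G$ of the longest element $w_0\in W$ with ${\rm Ad}_w\sum f_i=e$. Then ${\rm Ad}_w$ preserves the real form, and
$$\tilde L:={\rm Ad}_{w\exp q}L=e+w_0p+\sum u_i\,{\rm Ad}_we_i\in e+\mathfrak b_-.$$
By (F3a,b) there are unique $n,\tilde n\in N_-$ and $s\in S$ with
$$L={\rm Ad}_ns,\qquad \tilde L={\rm Ad}_{\tilde n}s.\tag{3}$$
They are polynomial in $(p,u)$, and real on the real phase space. Define
$$\kappa:M\to J,\qquad \kappa(\exp q,p)=(\tilde n^{-1}w\exp(q)\,n,\ s).$$

**Lemma 1.** *The map $\kappa$ is an isomorphism onto an open subset of $J$ which meets every fibre of $J\to S$.*

**Proof:** Take $(g,s)\in J$ with $g$ in the open Bruhat cell $N_-wTN_-$, and factor $g=\tilde n^{-1}w\exp(q)\,n$. The factors are unique and depend regularly on $g$.

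Both $x={\rm Ad}_ns$ and ${\rm Ad}_{w\exp q}x={\rm Ad}_{\tilde n}s$ lie in $e+\mathfrak b_-$. The second condition says that $x\in\sum u_if_i+\mathfrak b_+$. Therefore $x=e+p+\sum u_if_i$ for a unique $p$, and this gives a regular inverse of $\kappa$.

Now fix $q=0$. Then $I_j(L)$ equals $I_j(p)$ plus terms of lower degree in $p$, and the $I_j(p)$ vanish simultaneously only at $p=0$. So the map $p\mapsto I(L)$ is finite, and hence onto. ∎

We identify $M$ with $\kappa(M)$.

### 3.2 Two parametrizations

Let $\mathfrak h_{\rm reg}$ be the complement of the root hyperplanes. An element $\lambda\in\mathfrak h_{\rm reg}$ can be conjugated to $e+\lambda$ by $N_+$, and then into $S$ by $N_-$. This gives a regular map $\sigma:\mathfrak h_{\rm reg}\to G$ with ${\rm Ad}_{\sigma(\lambda)}\lambda\in S$.

The centralizer of $\lambda$ is $T$. Therefore
$$\Pi:\mathfrak h_{\rm reg}\times T\to J,\qquad(\lambda,z)\mapsto(\sigma z\sigma^{-1},\ {\rm Ad}_\sigma\lambda)$$
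is an unramified Galois covering of the part of $J$ lying over $I(\mathfrak h_{\rm reg})$. Its group is $W$, acting diagonally. We write $z=\exp\theta$.

The second parametrization covers all of $J$. By (F3c), the map
$$S\times\mathbb C^l\to J,\qquad(s,\tau)\mapsto\Big(\exp\sum\tau_j\nabla I_j(s),\ s\Big)\tag{4}$$
is surjective and has injective differential, so it is a local biholomorphism.

Over the regular set the two parametrizations are related by $\theta=\sum\tau_j\nabla I_j(\lambda)$. Equivalently,
$$\sum\tau_j\,dI_j=(\theta,d\lambda).\tag{5}$$
We may thus regard the domain of (4) as $T^*\mathbb C^l$.

### 3.3 A family of one-forms

For $\Phi\in{\cal I}$ consider the regular 1-form $\beta_\Phi=(\nabla\Phi(s),g^{-1}dg)$ on $J$.

**Proposition 1.** *We have $\Pi^*\beta_\Phi=(\nabla\Phi(\lambda),d\theta)$, and on $M$*
$$\beta_\Phi=\big(\nabla\Phi(L),\ dq+dn\,n^{-1}\big)-\big(\nabla\Phi(\tilde L),\ d\tilde n\,\tilde n^{-1}\big).\tag{6}$$
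*Moreover $\beta_{I_1}=(p,dq)+d\ell(p)$ for a linear function $\ell$. Consequently*
$$\omega=\sum d\lambda_a\wedge d\theta_a,\qquad\chi=(\lambda,\partial_\theta),\qquad\pi_1\nabla\Phi=(\nabla\Phi(\lambda),\partial_\theta).$$

**Proof:** For $g=\sigma z\sigma^{-1}$,
$$g^{-1}dg={\rm Ad}_\sigma\big(d\theta+({\rm Ad}_{z^{-1}}-1)\,\sigma^{-1}d\sigma\big).$$
The second term inside the bracket is orthogonal to $\nabla\Phi(\lambda)\in\mathfrak h$. This proves the first formula.

For $g=\tilde n^{-1}w\exp(q)\,n$,
$${\rm Ad}_n(g^{-1}dg)=dq+dn\,n^{-1}-{\rm Ad}_{w\exp q}^{-1}(d\tilde n\,\tilde n^{-1}).$$
Equivariance of $\nabla\Phi$ now gives (6).

Let $\Phi=I_1$. Then $(L,dq)=(p,dq)$. Since $e$ is orthogonal to $[\mathfrak n_-,\mathfrak n_-]$,
$$(L,dn\,n^{-1})=(e,dn\,n^{-1})=d(e,y),$$
where $y$ is the component of $\log n$ in the span of the $f_i$. The $\mathfrak h$-component of (3) reads $p=[y,e]$, so $y$ is linear in $p$. The term containing $\tilde n$ is treated in the same way. Hence $d\beta_{I_1}=\omega$, and the remaining formulas follow. ∎

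At a real point, ${\rm Ad}_{\exp(q/2)}L=p+\sum u_i^{1/2}(e_i+f_i)$ is negated by the Cartan involution. It is therefore conjugate to an element of $\mathfrak h_{\mathbb R}$, which is regular by (F3a). Thus **$\lambda$ is real and regular on the whole real phase space.**

## 4. THE RESTRICTION THEOREM

### 4.1 Statement

Let $V=\mathfrak h\oplus\mathfrak h$ be the span of the $\partial_{\lambda_a}$ and the $\partial_{\theta_a}$. Let ${\cal T}$ be a tensor product of copies of $V$ and $V^*$.

A map $F:\mathfrak h\to{\cal T}$ is the same thing as a tensor field whose components do not depend on $\theta$. On such fields ${\cal L}_\chi$ acts as the nilpotent derivation $\nu$ defined by
$$\nu\,\partial_{\lambda_a}=-\partial_{\theta_a},\qquad\nu\,\partial_{\theta_a}=0,\qquad\nu\,d\theta_a=d\lambda_a,\qquad\nu\,d\lambda_a=0.$$

For a root $\alpha$, consider the plane $U_\alpha=\mathbb C\alpha\oplus\mathbb C\alpha\subset V$. The group $SL(U_\alpha)$ acts on $V$, trivially on $\alpha^\perp\oplus\alpha^\perp$, and hence acts on ${\cal T}$. Let ${\cal T}_{\alpha,k}$ be the sum of its irreducible submodules of dimension $k+1$, and let $F_{\alpha,k}$ be the component of $F$ in ${\cal T}_{\alpha,k}$.

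**Theorem 1.** *Let $\mathfrak g$ be any simple Lie algebra. Every master invariant is polynomial. Pull-back by $\Pi$ is a bijection from the master invariants of type ${\cal T}$ onto the $W$-equivariant polynomial maps $F:\mathfrak h\to{\cal T}$ such that*
$$F_{\alpha,k}\ \text{ is divisible by }\ (\alpha,\lambda)^k\quad\text{for every root }\alpha\text{ and every }k.\tag{7}$$
*The invariant tensors are those with $\nu F=0$. For multivector fields and for differential forms, condition (7) is automatic.*

Being a pull-back, the bijection respects products, contractions, exterior derivatives and Schouten brackets. Condition (7) cannot be dropped in general. For example, $\sum\partial_{\theta_a}\otimes\partial_{\theta_a}$ is equivariant and is killed by $\nu$, but it violates (7).

### 4.2 Three lemmas

**Lemma 2.** *A master invariant is polynomial and is killed by a power of ${\cal L}_\chi$.*

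**Proof:** Let $K=\sum_\mu K_\mu(p)e^{(\mu,q)}\neq0$, and suppose $Q({\cal L}_\chi)K=0$ for a polynomial $Q\ne0$. Write $\mu\le\mu'$ if $\mu'-\mu$ is a non-negative integral combination of simple roots.

The Lie derivative along $(p,\partial_q)$ multiplies $K_\mu$ by $(\mu,p)+\nu_0$, where $\nu_0$ is a constant nilpotent operator. The Lie derivative along the rest of $\chi$ replaces $\mu$ by the exponents $\mu+\alpha_i$.

Let $\mu$ be minimal among the exponents occurring in $K$. The coefficient of $e^{(\mu,q)}$ in $Q({\cal L}_\chi)K$ gives
$$Q\big((\mu,p)+\nu_0\big)K_\mu=0.$$
The determinant of this operator is a power of $Q((\mu,p))$, which must therefore vanish identically in $p$. This forces $\mu=0$ and $Q(0)=0$. Every exponent of $K$ lies above a minimal one, so $K$ is polynomial.

Finally, write $Q(x)=x^kQ_1(x)$ with $Q_1(0)\ne0$. The tensor ${\cal L}_\chi^kK$ is killed by $Q_1({\cal L}_\chi)$, so it is zero by what has just been shown. ∎

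**Lemma 3.** *A rational function $f(\lambda,z)$ on $\mathfrak h\times T$ that is killed by a power of $\chi=(\lambda,\partial_\theta)$ does not depend on $z$.*

**Proof:** Write $f=\sum\varphi_\mu z^\mu/\sum\psi_\mu z^\mu$, where $\mu$ runs over the root lattice and the coefficients are polynomials in $\lambda$. For a dense set of $\lambda$, the numbers $(\mu,\lambda)$ are distinct and some $\psi_\mu(\lambda)$ is nonzero. Fix such a $\lambda$, and a point $z$ at which the denominator does not vanish.

Then $f(\lambda,z\exp t\lambda)$ is a polynomial $R(t)$, and
$$\sum_\mu\big(\varphi_\mu-R(t)\psi_\mu\big)z^\mu e^{t(\mu,\lambda)}=0.$$
Distinct exponentials are linearly independent over $\mathbb C[t]$, so $\varphi_\mu=R(t)\psi_\mu$ for all $\mu$. Hence $R$ is constant, and $f(\lambda,\cdot)=R$. ∎

**Lemma 4.** *Let $F:\mathfrak h\to{\cal T}$ be rational, $W$-equivariant and regular on $\mathfrak h_{\rm reg}$, and let $K$ be the rational tensor field on $J$ that it defines. Let $\lambda_0$ lie on the root hyperplane $\alpha^\perp$ and on no other, and let $\Sigma$ be the fibre of $J$ over $I(\lambda_0)$. The following are equivalent:*

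*i) $K$ is regular at some point of $\Sigma$.*

*ii) $K$ is regular at every point of $\Sigma$.*

*iii) $F_{\alpha,k}/(\alpha,\lambda)^k$ is regular at $\lambda_0$ for every $k$.*

**Proof:** Write $\lambda=x\,\alpha/|\alpha|+y$ and $\theta=\psi\,\alpha/|\alpha|+\eta$, with $y,\eta\in\alpha^\perp$. The stabilizer of $\lambda_0$ in $W$ is $\{1,s_\alpha\}$. Therefore $\rho=x^2/2$ and $y$ are local holomorphic coordinates on $\mathbb C^l$ at $I(\lambda_0)$.

By (5), the conjugate fibre coordinates of $T^*\mathbb C^l$ are $v=\psi/x$ and $\eta$. By (4), $(\rho,y,v,\eta)$ provide local coordinates at every point of $\Sigma$. The frames are related by
$$\partial_x=x\,\partial_\rho-\frac vx\,\partial_v,\qquad\partial_\psi=\frac1x\,\partial_v,$$
while $\partial_y$ and $\partial_\eta$ are unchanged.

In the basis $\partial_x,\partial_\psi$ of $U_\alpha$, put $D(x)={\rm diag}(x,x^{-1})$. Let $\nu_\alpha\in\mathfrak{sl}(U_\alpha)$ send $\partial_x$ to $-\partial_\psi$ and $\partial_\psi$ to $0$. The components of $K$ in the new coordinates are then
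$$D(x)\exp(v\nu_\alpha)F=\sum_j\frac{v^j}{j!}\,D(x)\nu_\alpha^jF .$$
This is a polynomial in $v$, independent of $\eta$. Its coefficients are even in $x$, because $s_\alpha$ acts on ${\cal T}$ as $D(-1)$. By interpolation in $v$, each of i) and ii) is equivalent to the regularity at $\lambda_0$ of all the functions $D(x)\nu_\alpha^jF$.

The operators $D(x)$ and $\nu_\alpha$ preserve each ${\cal T}_{\alpha,k}$. Write $F_{\alpha,k}=\sum_{i=0}^kF_i$, where $F_i$ has weight $k-2i$. For fixed $j$ the vectors $\nu_\alpha^jF_i$ have different weights. The condition is therefore that every
$$x^{k-2i-2j}\,\nu_\alpha^jF_i$$
be regular at $\lambda_0$.

The operator $\nu_\alpha^{k-i}$ is injective on the weight $k-2i$ subspace of ${\cal T}_{\alpha,k}$. Taking $j=k-i$ shows that $x^{-k}F_i$ must be regular. Conversely, this suffices, since $k-2i-2j\ge-k$ whenever $\nu_\alpha^jF_i\ne0$. ∎

### 4.3 Proof of Theorem 1

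Let $K$ be a master invariant. By Lemma 2 it is polynomial, hence regular on $M$ and rational on $J$. Put $F=\Pi^*K$.

On the components of $F$, the operator ${\cal L}_\chi$ acts as $\chi+\nu$. These two operators commute and $\nu$ is nilpotent, so a power of $\chi$ kills every component. By Lemma 3, $F$ depends on $\lambda$ alone. It is $W$-equivariant because it is a pull-back.

The set $M$ meets every fibre of $J\to S$. It follows that $F$ is regular on $\mathfrak h_{\rm reg}$ and that condition i) of Lemma 4 holds at every $\lambda_0$ as in that lemma. So $F$ is regular outside a set of codimension two, and is therefore polynomial. Condition iii) gives (7).

Conversely, an equivariant polynomial map $F$ satisfying (7) descends along $\Pi$ to a rational tensor field $K$ on $J$. By Lemma 4, $K$ is regular outside a set of codimension two. Since $J$ is smooth, $K$ is regular everywhere. On $M$ its components are polynomials in $p$ and $u_i^{\pm1}$, and it is killed by a power of ${\cal L}_\chi=\nu$. Thus $K$ is a master invariant.

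Finally, the exterior algebras of $V$ and $V^*$ contain only the types $k=0$ and $k=1$. On ${\cal T}_{\alpha,1}$ the reflection $s_\alpha$ acts by $-1$. Equivariance then makes $F_{\alpha,1}$ odd in $x$, which gives (7). ∎

## 5. MASTER SYMMETRIES

For $\xi\in(\mathbb C[\mathfrak h]\otimes\mathfrak h)^W$, Theorem 1 provides two polynomial vector fields on $M$:
$$X_\xi=(\xi(\lambda),\partial_\lambda),\qquad\chi_\xi=(\xi(\lambda),\partial_\theta).$$
We write $X_\Phi,\chi_\Phi$ when $\xi=\nabla\Phi$, and $X_j,\chi_j$ when $\Phi=I_j$. Thus $\chi_j=\pi_1\nabla I_j$ and $\chi_1=\chi$.

**Theorem 2.** *For every simple Lie algebra the following hold.*

*i) The master invariant vector fields form a free ${\cal I}$-module with basis $X_1,\dots,X_l,\chi_1,\dots,\chi_l$. The symmetries form the submodule spanned by the $\chi_j$. The field $X_\Phi$ is given explicitly by $i_{X_\Phi}\omega=\beta_\Phi$ and formula (6).*

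*ii) We have*
$$[X_\xi,X_\eta]=X_{[\xi,\eta]},\quad[X_\xi,\chi_\eta]=\chi_{\partial_\xi\eta},\quad[\chi_\xi,\chi_\eta]=0,\quad X_\xi(\Phi)=(\xi,\nabla\Phi).$$
*In particular*
$$[X_j,\chi]=\chi_j,\qquad X_j(H)=(m_j+1)I_j,\qquad[X_1,\chi_j]=m_j\chi_j .$$

*iii) In Flaschka variables, $X_1$ is the Euler field, and the components of $X_j$ are homogeneous polynomials of degree $m_j$.*

*iv) The time-dependent symmetries that take values in a finite-dimensional space of admissible fields are exactly the fields $X_\xi+t\chi_\xi+\chi_\eta$.*

**Proof:** Part i) follows from Theorem 1, (F1) and Proposition 1. Part ii) is immediate in the variables $(\lambda,\theta)$.

For iii), the Euler field is $E=(p,\partial_p)+(\delta,\partial_q)$, where $(\alpha_i,\delta)=2$ for all $i$. It satisfies $[E,\chi]=\chi$. By Proposition 1, $X_1=(p,\partial_p)+(\delta',\partial_q)$ for a constant $\delta'$. By ii), the difference $(\delta-\delta',\partial_q)$ commutes with $\chi$. This forces $(\alpha_i,\delta-\delta')=0$ for all $i$, so $X_1=E$. The relation $[X_1,X_j]=(m_j-1)X_j$ now gives the degree of $X_j$.

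For iv), suppose that $\partial_tY+[\chi,Y]=0$. The span of the $Y(t)$ is stable under ${\cal L}_\chi$, so $Y(0)=X_\xi+\chi_\eta$ by i). Then $Y(t)=e^{-t\nu}Y(0)=X_\xi+t\chi_\xi+\chi_\eta$. ∎

*Remark 1.* By (6), the fields $X_j$ are real, and so are the $\chi_j$. Hence the frame $\partial_\lambda,\partial_\theta$ is real on the real phase space. A master invariant is therefore real exactly when $F$ has real coefficients.

*Remark 2.* In Flaschka variables, the usual $N$-particle lattice is the product of the $A_{N-1}$ lattice with the line of the total momentum $H_1$, on which the flow is trivial. Expand a vector field in powers of $H_1$ and apply Theorem 2 to each term. The polynomial symmetries of bounded degree are then seen to be generated over the integrals by $\partial/\partial H_1$, the $\chi_j$ and the $X_j+t\chi_j$. This answers the question in [11, Section 4] for that class of symmetries.

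## 6. MULTI-HAMILTONIAN STRUCTURE

For $\Phi\in\mathfrak m$ put
$$\omega_\Phi=d\beta_\Phi={\cal L}_{X_\Phi}\omega=\sum\frac{\partial^2\Phi}{\partial\lambda_a\partial\lambda_b}\,d\lambda_a\wedge d\theta_b .$$
This form is polynomial in $(p,u)$ and is computed from (6).

Let $\varrho$ be a nontrivial finite-dimensional representation of $\mathfrak g$, with ${\rm tr}\,\varrho(x)^2=c_\varrho\,(x,x)$. Put
$$H_{2k}=\frac1{2k\,c_\varrho}\,{\rm tr}\,\varrho(L)^{2k},$$
so that $H_2=H$.

**Theorem 3.** *For every simple Lie algebra the following hold.*

*i) The closed invariant 2-forms are exactly the forms $\omega_\Phi+\gamma$, where $\Phi\in\mathfrak m$ and $\gamma=\sum\gamma_{ij}(I)\,dI_i\wedge dI_j$ is closed with polynomial coefficients. Such a form is non-degenerate on a dense open set if and only if $\det{\rm Hess}\,\Phi\not\equiv0$. It satisfies*
$$i_\chi(\omega_\Phi+\gamma)=-d\big((\lambda,\nabla\Phi)-\Phi\big).$$

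*ii) For every $k\ge1$, the form $\omega_{H_{2k}}/(2k-1)$ has as its inverse a rational Poisson tensor $\pi_{3-2k}$, and*
$$\pi_1\nabla H_2=\pi_{-1}\nabla H_4=\pi_{-3}\nabla H_6=\cdots=\chi .$$

*iii) If $\varrho$ is the adjoint representation, then all these tensors are real, regular and non-degenerate on the whole real phase space.*

**Proof:** i) By Theorem 1, an invariant 2-form is an equivariant polynomial map
$$F=\sum A_{ab}\,d\lambda_a\wedge d\theta_b+\tfrac12\sum B_{ab}\,d\lambda_a\wedge d\lambda_b+\tfrac12\sum C_{ab}\,d\theta_a\wedge d\theta_b$$
with $\nu F=0$. This equation says that $C=0$ and that $A$ is symmetric.

The form is closed if and only if $\partial_cA_{ab}=\partial_aA_{cb}$ and the $B$-term is closed. The first condition gives $A={\rm Hess}\,\Phi$, and averaging over $W$ allows us to take $\Phi\in\mathfrak m$. By (F1), the $B$-term is a form $\gamma$ as stated.

The top exterior power of $F$ is $\det A\cdot\omega^l$. Also $i_\chi F=-\sum A_{ab}\lambda_b\,d\lambda_a$, which is the stated differential.

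ii) For $\Phi=H_{2k}/(2k-1)$ we have $(\lambda,\nabla\Phi)-\Phi=H_{2k}$ and
$${\rm Hess}\,\Phi=c_\varrho^{-1}\sum_\mu(\mu,\lambda)^{2k-2}\,\mu\otimes\mu ,$$
where $\mu$ runs over the nonzero weights of $\varrho$, with multiplicity. These weights span $\mathfrak h$. So the Hessian is positive definite at every real $\lambda$ that is orthogonal to none of them. Now apply i).

iii) For the adjoint representation the $\mu$ are the roots, and $\lambda$ is real and regular on the real phase space. ∎

The Hamiltonian need not have even degree. For $j\ge2$, the polynomial $\Phi=I_1+I_j/m_j$ has Hessian equal to the identity at $\lambda=0$. It therefore gives a formulation of the Toda equations with Hamiltonian $H+I_j$.

## 7. POISSON BRACKETS AND EXPONENTS

### 7.1 Invariant bivectors

Let $P(A,B)$ denote the bivector with
$$\{\theta_a,\lambda_b\}=A_{ab}(\lambda),\qquad\{\theta_a,\theta_b\}=B_{ab}(\lambda),\qquad\{\lambda_a,\lambda_b\}=0 .$$
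The equation $\nu F=0$ is solved as in the previous proof. It shows that the invariant bivectors are exactly the $P(A,B)$ with $A$ symmetric, $B$ skew-symmetric, and both polynomial and $W$-equivariant. In particular, the integrals are in involution for every invariant bivector.

By Theorem 2 iii), $P(A,B)$ is homogeneous of degree $d$ in the Flaschka variables exactly when $A$ has degree $d-1$ and $B$ has degree $d-2$. We put
$$P_\Phi=P({\rm Hess}\,\Phi,0)=-{\cal L}_{X_\Phi}\pi_1,\qquad P_j=P_{I_j}.$$

The Jacobi identity for $P(A,B)$ is trivial on triples containing at least two of the $\lambda$'s. On the other triples it reads
$$\sum_rA_{ar}\partial_rA_{bc}=\sum_rA_{br}\partial_rA_{ac},\qquad\sum_rA_{ar}\partial_rB_{bc}+{\rm cyclic}=0.\tag{8}$$

Basic integrals are counted modulo products, and we count bivectors in the same way.

**Definition 2.** An invariant bivector is *decomposable* if it is a sum of terms of two kinds:

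- $fP$, where $f\in\mathfrak m$ and $P$ is an invariant bivector;
- $Y\wedge Y'$, where $Y$ and $Y'$ are master invariant vector fields.

Invariant bivectors are *independent* if no nontrivial linear combination of them with constant coefficients is decomposable.

**Theorem 4.** *For every simple Lie algebra the following hold.*

*i) The invariant bivectors form a free ${\cal I}$-module of rank $l^2$.*

*ii) The bivector $P_j$ is polynomial of degree $m_j$ in the Flaschka variables, and $P_1=\pi_1$. Moreover*
$$[\pi_1,P_j]=0,\qquad P_j\nabla H=m_j\,\pi_1\nabla I_j .$$

*iii) The $P_j$ form a basis of the invariant bivectors modulo the decomposable ones. Hence the degrees of any maximal independent set of homogeneous invariant bivectors are the exponents of $\mathfrak g$.*

*iv) An invariant bivector $P$ satisfies $[\pi_1,P]=0$ if and only if $P=P({\rm Hess}\,\Phi,B)$ with $\Phi\in\mathfrak m$ and $\sum B_{ab}\,d\lambda_a\wedge d\lambda_b$ closed. Such a $P$ is decomposable if and only if $\Phi\in\mathfrak m^2$.*

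**Proof:** The map $P(A,B)\mapsto A+B$ identifies the invariant bivectors with ${\cal M}=(\mathbb C[\mathfrak h]\otimes\mathfrak h\otimes\mathfrak h)^W$. This proves i). Part ii) follows from $P_j=-{\cal L}_{X_j}\pi_1$ and Euler's identity.

For iii), let ${\cal N}\subset{\cal M}$ be the submodule generated by all the $\nabla I_i\otimes\nabla I_j$. By Theorem 2, a sum of products $Y\wedge Y'$ is an ${\cal I}$-combination of the bivectors $X_i\wedge X_j$, $\chi_i\wedge X_j$ and $\chi_i\wedge\chi_j$. If such a sum is invariant, its matrices $A$ and $B$ lie in ${\cal N}$.

Conversely, $\chi_i\wedge X_j+\chi_j\wedge X_i$ and $\chi_i\wedge\chi_j$ are invariant. They correspond to the symmetric and skew parts of $2\nabla I_i\otimes\nabla I_j$. The decomposable bivectors therefore correspond to $\mathfrak m{\cal M}+{\cal N}$.

Now use the basis (F2). The only generators of ${\cal N}$ missing from it are the $\nabla I_l\otimes\nabla I_j$. Their degrees $m_l+m_j$ exceed the degree of every ${\rm Hess}\,I_k$. So when they are expanded in the basis, the coefficients of the Hessians lie in $\mathfrak m$. It follows that the ${\rm Hess}\,I_j$ form a basis of ${\cal M}/(\mathfrak m{\cal M}+{\cal N})$.

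For iv), polarize (8) at $\pi_1=P({\rm Id},0)$. This gives $\partial_aA_{bc}=\partial_bA_{ac}$ and $\partial_aB_{bc}+{\rm cyclic}=0$, which is the first assertion. By (F1), $B\in{\cal N}$. By the Leibniz rule, ${\rm Hess}\,\Phi\in\mathfrak m{\cal M}+{\cal N}$ whenever $\Phi\in\mathfrak m^2$. The last assertion now follows from iii). ∎

### 7.2 The Jacobi identity

Theorem 4 is Flaschka's conjecture without the Jacobi identity, and it holds in every type. We now impose that identity.

**Theorem 5.** *i) Let $P(A,B)$, with $A\ne0$, be a real invariant Poisson tensor of degree $d>1$ that is compatible with $\pi_1$. Then $d$ is odd, and in some orthonormal basis of $\mathfrak h_{\mathbb R}$ the group $W$ is $W(B_l)$ or $W(D_l)$ and $A$ is a multiple of ${\rm diag}(\lambda_1^{d-1},\dots,\lambda_l^{d-1})$. Conversely, for each such $A$ the bivector $P(A,0)$ is Poisson and compatible with $\pi_1$.*

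*ii) The largest number of independent real homogeneous invariant Poisson tensors, each compatible with $\pi_1$, is as follows.*

| Type | Number |
|---|---|
| $A_1,\ B_l,\ C_l,\ D_4$ | $l$ |
| $D_3=A_3$, and $D_l$ with $l\ge5$ | $l-1$ (the Pfaffian exponent is missing) |
| $A_2$, $A_l$ with $l\ge4$, and $G_2,F_4,E_6,E_7,E_8$ | $1$ |

**Proof:** i) By Theorem 4 and Remark 1, $A={\rm Hess}\,\Phi$ with $\Phi$ real. The first equation in (8) says that $A\,\partial_cA$ is symmetric. In other words, $[A,\partial_cA]=0$.

Take a ball in $\mathfrak h_{\mathbb R}$ on which $A$ has a constant number of distinct eigenvalues $\mu_i$, with spectral projections $E_i$. Differentiating $AE_j=\mu_jE_j$ gives, for $i\ne j$,
$$(\mu_j-\mu_i)\,E_i\,\partial_cE_j=E_i(\partial_cA)E_j=0 .$$
Transposing, we also get $(\partial_cE_j)E_i=0$. Since $E_j(\partial_cE_j)E_j=0$, the projection $E_j$ is constant.

Thus $A=\sum\mu_iE_i$ identically, where the $\mu_i$ are distinct homogeneous polynomials of degree $d-1$. By equivariance, $W$ permutes the spaces $V_i={\rm im}\,E_i$.

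If $x\in V_i$ is a unit vector and $y\perp x$, then
$$\partial_y\mu_i=\partial_yA(x,x)=\partial_xA(x,y)=0 .$$
So $\mu_i$ is a multiple of $(x,\lambda)^{d-1}$, and $\dim V_i=1$ whenever $\mu_i\ne0$. The sum of these lines is nonzero and $W$-stable, so it is all of $\mathfrak h_{\mathbb R}$. Hence $\Phi=\sum c_a\lambda_a^{d+1}$ in an orthonormal basis $\varepsilon_a$, which $W$ permutes up to sign.

The reflections of $W$ are then along vectors $\varepsilon_a$ or $\varepsilon_a\pm\varepsilon_b$. Join $a$ to $b$ if a reflection of the second kind occurs. By irreducibility this graph is connected. After changing signs along a spanning tree, we may assume that $W$ contains all permutations.

Since $W$ does not fix $\sum\varepsilon_a$, it contains a further reflection. It is therefore $W(D_l)$ or $W(B_l)$. Invariance of $\Phi$ now makes the $c_a$ equal and $d$ odd. The converse is clear from (8) and Theorem 4 iv).

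ii) In degree one there are only the multiples of $\pi_1$, and every $P(0,B)$ is decomposable. So i) gives the last row of the table.

Put $Q_k=\sum\lambda_a^k$. In types $A_1$, $B_l$ and $C_l$, the polynomials $Q_2,\dots,Q_{2l}$ are basic invariants. They give $l$ independent Poisson tensors.

In type $D_l$ the basic invariants are $Q_2,\dots,Q_{2l-2}$ and ${\rm Pf}=\lambda_1\cdots\lambda_l$, so there are at least $l-1$ such tensors.

Suppose $l\ne4$. The automorphism group of the root system then has order $2^l\,l!$. It therefore coincides with the group of all signed permutations of any basis as in i). Every $\Phi$ that occurs in i) is consequently invariant under the automorphism $\lambda_1\mapsto-\lambda_1$ of the standard basis. This automorphism negates ${\rm Pf}$, so the class of $\Phi$ in $\mathfrak m/\mathfrak m^2$ has no Pfaffian component.

For $l=4$, the group $W$ also permutes up to sign the basis
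$$\tfrac12(1,1,1,1),\quad\tfrac12(1,1,-1,-1),\quad\tfrac12(1,-1,1,-1),\quad\tfrac12(1,-1,-1,1).$$
The sum of the fourth powers of the coordinates in this basis is
$$Q_4'=-\tfrac12Q_4+\tfrac34Q_2^2+6\,{\rm Pf}.$$
So $Q_2,Q_4,Q_4',Q_6$ give independent Poisson tensors of degrees $1,3,3,5$. ∎

*Remark 3.* The row for $A_l$ refers to the centre-of-mass system. The familiar type $A$ hierarchy lives on $\mathfrak{gl}_{l+1}$, where $W$ does permute an orthonormal basis.

*Remark 4.* If $\pi_{3-2k}$ were compatible with $\pi_1$, then $\pi_1\pi_{3-2k}^{-1}\pi_1=P_{H_{2k}}/(2k-1)$ would be Poisson (see [11, Section 10.1]). For the exceptional algebras and $k\ge2$, Theorem 5 excludes this.

### 7.3 The $G_2$ Toda system

By (F2), the invariant bivectors of degree at most 3 for $G_2$ are spanned by $\pi_1$, $H\pi_1$ and $\chi\wedge X_1$. This agrees with the three-parameter family found in [12].

The next generator $P_2$ has degree 5, as predicted in [11]. However, it cannot be corrected to a Poisson tensor, even if compatibility is given up.

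**Proposition 2.** *Every invariant Poisson tensor of degree 5 of the $G_2$ lattice is decomposable.*

**Proof:** Put $x=\lambda_1+i\lambda_2$ and $y=\lambda_1-i\lambda_2$, and choose the basis so that $I_2=x^6+y^6$. An equivariant symmetric $A$ of degree 4 has the form
$$A(dx,dy)=c_1x^2y^2,\qquad A(dx,dx)=c_2x^3y+c_3y^4,\qquad A(dy,dy)=c_2xy^3+c_3x^4 .$$
The bivector is decomposable exactly when $c_3=0$.

The first equation in (8) says that the vector fields $A(dx,\cdot)$ and $A(dy,\cdot)$ commute. The $\partial_x$-component of their commutator is
$$(2c_1^2-c_1c_2-c_2^2-4c_3^2)\,x^4y^3+2c_3(c_1-2c_2)\,xy^6-c_2c_3\,x^7 .$$
If $c_3\ne0$, the last two terms give $c_2=c_1=0$. The first term then gives $c_3=0$, a contradiction. ∎

### 7.4 The $B_l$, $C_l$ and $D_l$ Toda systems

The cubic bracket $\pi_3$ of [11] is compatible with $\pi_1$ and satisfies $\pi_3\nabla H_2=\pi_1\nabla H_4$, for the defining representation. It is invariant, because the Jacobi identity for the Schouten bracket gives
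$${\cal L}_\chi\pi_3=\pm[\pi_1,[\pi_3,H_2]]=\pm[\pi_1,[\pi_1,H_4]]=0 .$$

By Theorem 4, $\pi_3=P({\rm Hess}\,\Phi,B)$. Here $B=0$, since by (F1) a nonzero equivariant skew matrix has degree at least $m_1+m_2>1$. The relation $\pi_3\nabla H_2=\pi_1\nabla H_4$ then gives $\Phi=H_4/3$.

It follows that, up to constant factors, the hierarchy of [11] is
$$\pi_{2k+1}=P\big({\rm diag}(\lambda_a^{2k}),\,0\big),\qquad k\in\mathbb Z .$$
So Theorem 3 reproduces (2) in these types.

Two further facts can be read off. First, the eigenvalues of the recursion operator are, up to normalization, the squares of the nonzero eigenvalues of the Lax matrix, as the examples in [11] suggested. Second, any $l$ consecutive brackets are linearly independent over ${\cal I}$, by the Vandermonde determinant. The next one is an ${\cal I}$-combination of them, by the Cayley–Hamilton theorem.

## 8. CONCLUSION

### 8.1 Summary of results

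The master symmetries and the multi-Hamiltonian formulation (2), previously constructed for the classical series, exist for every simple Lie algebra. Both come from the single formula (6). Theorem 1 shows that nothing has been missed in the polynomial class, for tensors of any type.

With independence as in Definition 2, the degrees of the independent invariant bivectors are always the exponents. For real invariant Poisson tensors compatible with $\pi_1$, Flaschka's conjecture holds precisely in types $A_1$, $B_l$, $C_l$ and $D_4$.

### 8.2 Open problems

- **Incompatible Poisson tensors.** Can an indecomposable invariant bivector of degree greater than one be Poisson in types $F_4$, $E_6$, $E_7$, $E_8$, if compatibility with $\pi_1$ is not required? Proposition 2 answers this only for $G_2$.

- **Freeness.** By Theorem 1 and (F1), the master invariant multivector fields and differential forms are free modules over the integrals. We do not know whether the modules defined by (7) are free for every type of tensor.
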